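\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}

\begin{document}
\title[Variably partially VMO coefficients]{A short proof of the solvability of parabolic equations with variably partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H. Dong's theorem on the $W^{1,2}_p$-solvability, for all $p\in(1,\infty)$, of nondivergence form parabolic equations with variably partially VMO coefficients. Coefficients depending on one variable are treated by an energy inequality, an obstacle decomposition and duality. The general case follows from a single cutoff and the fact that the maximal operator is large near $L_1$. The proof needs no regularity theory for homogeneous equations and no sharp functions.
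\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{parabolic}
Pu-\lambda u=f,\qquad Pu=-u_t+a^{ij}D_{ij}u+b^jD_ju+cu,
\end{equation}
with $f\in L_p$ and with bounded coefficients, the matrix $a$ being uniformly elliptic.

For VMO leading coefficients, the $L_p$ theory goes back to Chiarenza, Frasca and Longo \cite{CFL} and to Bramanti and Cerutti \cite{BC}, who used commutators of singular integrals. Krylov \cite{Kr07} replaced these with pointwise bounds for sharp functions. His method allowed Kim and Krylov \cite{KK1,KK2} to drop all regularity in one fixed spatial direction. In \cite{Kr09} Krylov let that direction change from ball to ball, for elliptic equations and $p>2$. Dong \cite{Dong} then obtained the parabolic result for every $p\in(1,\infty)$. It is stated below as Theorem \ref{main}.

Dong's proof has three stages. First, the case $a=a(x^1)$ is reduced to the $L_p$ theory of divergence form equations from \cite{Dong10}, which was later simplified in \cite{DK} and itself rests on mean oscillation estimates. Second, H\"older estimates are proved for solutions of the homogeneous equation, by a bootstrap for part of $D^2u$ and by the Krylov--Safonov theory for $u_t$. Third, these are turned into mean oscillation estimates in coordinates that vary with the cylinder, and Krylov's extension \cite{Kr09} of the Fefferman--Stein theorem is applied. The same scheme is described in the survey \cite{Dong20}, and mean oscillation estimates also underlie the recent weighted elliptic result in \cite[Appendix A]{KR}. The level set method of Caffarelli and Peral \cite{CP} dispenses with sharp functions, but it also compares $u$ with a more regular solution of a homogeneous equation.

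Our purpose is to prove the theorem without studying homogeneous equations at all. The argument has two parts.

The first part treats $a=a(x^1)$. As in \cite{Dong}, we use the fact that the operator is then secretly of divergence form, and as in \cite{KK1,KK2}, we get the $L_2$ estimate from the Fourier transform. An obstacle decomposition upgrades this estimate at once to a weak type $(1,1)$ bound for $u_t$ and $D_{ij}u$, $i,j\ge2$. These derivatives commute with the operator, so duality covers all $p$. The decomposition goes back to Brezis and Strauss \cite{BS}. The idea of using such decompositions for weak type bounds is taken from Ouyang, Spector and Stockdale \cite{OSS}. Abstract versions for nonsymmetric generators are due to Ouhabaz \cite{Ou} and to Ba\~nuelos, Hormozi and Volberg, and our weak type step is the argument of \cite[Section 3.2]{BHV}. We prove the version of the decomposition that we need.

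The second part is a perturbation argument. Let $U=|u_t|+|D^2u|+\lambda|u|$, and let $\bM_q$ be the maximal function formed with $L_q$ averages. Applying the first part to a cutoff of $u$ gives
\begin{equation}\label{idea}
\bM_qU\le N\bM_mU+N\bM_qf+\text{a small error},\qquad m<q<p,
\end{equation}
with $m$ fixed and $N$ independent of $q$. On the other hand, Stein's reverse maximal inequality \cite{St69} implies
$$
\|U\|_{L_p}\le N(p-q)^{1/p}\|\bM_qU\|_{L_p}.
$$
So the term $N\bM_mU$ is absorbed once $q$ is close to $p$. This is the mechanism of Gehring's lemma \cite{Ge}, in the maximal function form found in Iwaniec \cite{Iw}. It usually serves to go slightly above a given exponent. Here we prescribe $p$ and start slightly below it. The factor $(p-q)^{1/p}$ supplies the smallness that in \cite{Dong} comes from H\"older estimates. Also, \eqref{idea} involves only the size of the full Hessian and not the oscillation of selected entries, so the changing direction causes no difficulty.

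Section \ref{sec2} states the theorem and the classical facts that we quote. Section \ref{sec3} contains the estimate for $a=a(x^1)$ and two standard lemmas. The proof is completed in Section \ref{sec4}.

\section{Notation and main result}\label{sec2}

Let $d\ge2$ and write $x=(x^1,x')\in\bR^d$. Functions are real valued unless otherwise stated, repeated indices are summed, and $D$ refers to the spatial variables. Put $\bR^{d+1}_T=(-\infty,T)\times\bR^d$. The space $W^{1,2}_p$ consists of the functions $u$ with $u,u_t,Du,D^2u\in L_p$. When no domain is indicated it is $\bR^{d+1}$, and $\|\cdot\|_p$ is the norm in $L_p(\bR^{d+1})$.

A \emph{cylinder} of radius $r$ is a translate of $Q_r=(-r^2,0)\times B_r$, where $B_r=\{|x|<r\}$. For a cylinder $Q$, let $2Q$ be the cylinder with the same midpoint and twice the radius. Set
$$
(g)_{q,Q}=\Big(\frac1{|Q|}\int_Q|g|^q\Big)^{1/q},\qquad
\bM_qg(t,x)=\sup_{Q\ni(t,x)}(g)_{q,Q}.
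$$

The coefficients of $P$ are bounded and measurable. For some $K\ge0$ and $\delta\in(0,1]$ they satisfy $|b^j|\le K$, $|c|\le K$ and
\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi^i\xi^j\le\delta^{-1}|\xi|^2,\qquad \xi\in\bR^d.
\end{equation}
Let $\cA$ be the class of measurable functions of one real variable whose values are symmetric matrices obeying \eqref{ell}. Let $\Psi$ be the class of $C^{1,1}$ diffeomorphisms $\psi=(\psi^1,\dots,\psi^d)$ of $\bR^d$ with
$$
|D\psi|+|D^2\psi|\le\delta^{-1},\qquad |D(\psi^{-1})|+|D^2(\psi^{-1})|\le\delta^{-1}.
$$

\begin{assumption}[$\gamma$]\label{ass}
For some $R_0\in(0,1]$, each cylinder $Q$ of radius less than $R_0$ admits $\bar a\in\cA$ and $\psi\in\Psi$ with
$$
\int_Q|a(t,x)-\bar a(\psi^1(x))|\,dx\,dt\le\gamma|Q|.
$$
\end{assumption}

\begin{theorem}[Dong \cite{Dong}]\label{main}
Let $p\in(1,\infty)$. There are positive constants $\gamma$ and $N$, depending only on $d,\delta,p$, with the following property. If Assumption \ref{ass} $(\gamma)$ holds, then there is $\lambda_0=\lambda_0(d,\delta,p,K,R_0)>0$ such that, for all $\lambda\ge\lambda_0$ and $T\in(-\infty,\infty]$:

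i) every $u\in W^{1,2}_p(\bR^{d+1}_T)$ satisfies
\begin{multline*}
\lambda\|u\|_{L_p(\bR^{d+1}_T)}+\sqrt\lambda\|Du\|_{L_p(\bR^{d+1}_T)}+\|D^2u\|_{L_p(\bR^{d+1}_T)}+\|u_t\|_{L_p(\bR^{d+1}_T)}\\
\le N\|Pu-\lambda u\|_{L_p(\bR^{d+1}_T)};
\end{multline*}

ii) for every $f\in L_p(\bR^{d+1}_T)$, equation \eqref{parabolic} in $\bR^{d+1}_T$ has exactly one solution in $W^{1,2}_p(\bR^{d+1}_T)$.
\end{theorem}

The results of \cite{Dong} on the Cauchy problem and on elliptic equations are corollaries of this theorem. We do not discuss its further extension to mixed norms.

Replacing $a$ by its symmetric part preserves $P$ and Assumption \ref{ass}, so we take $a$ symmetric. From now on $\lambda>0$ and
$$
\cU u=|u_t|+|D^2u|+\lambda|u|.
$$
Taylor's formula with increment $\lambda^{-1/2}$ and Minkowski's inequality give
\begin{equation}\label{interp}
\sqrt\lambda\|Du\|_q\le N(d)\|\cU u\|_q,\qquad 1\le q<\infty.
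\end{equation}

We use the Lax--Milgram lemma, Poincar\'e's inequality, the Marcinkiewicz and Riesz--Thorin theorems, the method of continuity, and the following textbook facts.

\begin{itemize}
\item[(A)] \emph{Maximal theorem} \cite{KrBook}. If $1\le q<p$, then $\|\bM_qg\|_p\le N(d,p,q)\|g\|_p$.

\item[(B)] \emph{Laplace and heat equations} \cite{St70,KrBook}. For $v\in C_0^\infty(\bR^2)$ one has $\|D_{12}v\|_{L_q(\bR^2)}\le N(q)\|\Delta v\|_{L_q(\bR^2)}$, with $N(q)$ locally bounded on $(1,\infty)$. For $1<p<\infty$, the operator $-\partial_t+\Delta-\lambda:W^{1,2}_p\to L_p$ is invertible, and its inverse is convolution with a kernel supported in $\{t\ge0\}$.

\item[(C)] \emph{Sobolev embedding} \cite[Chapter II, Lemma 3.3]{LSU}. If
\begin{equation}\label{mp}
1<m<p<\infty,\qquad \frac1m<\frac1p+\frac1{d+2},
\end{equation}
then $\|v\|_{L_p(Q_1)}+\|Dv\|_{L_p(Q_1)}\le N(d,m,p)\|v\|_{W^{1,2}_m(Q_1)}$.

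\item[(D)] \emph{Variational inequalities} \cite[Chapter III, Theorem 1.4]{KS}. Let $\cK$ be a nonempty bounded closed convex set in a real Hilbert space, and let $G$ be a bounded linear operator with $\langle Gh,h\rangle\ge0$ for all $h$. Then for each $f$ there is $g\in\cK$ such that $\langle G(f-g),h-g\rangle\le0$ for all $h\in\cK$.
\end{itemize}

For the rest of the paper we fix $p\in(1,\infty)$ and a number $m=m(d,p)$ satisfying \eqref{mp}. Unless otherwise indicated, \emph{constants $N$ depend only on $d,\delta,p$}. In particular, they do not depend on $\lambda$ or on the auxiliary exponent $q\in[m,p]$.

\section{Preliminaries}\label{sec3}

We start with a Sobolev--Poincar\'e inequality.

\begin{lemma}\label{poincare}
Let $u\in C_0^\infty$ and let $Q$ be a cylinder of radius $r$. There is an affine function $\ell=\ell(x)$ such that
$$
\lambda\sup_Q|\ell|+r^{-2}(u-\ell)_{p,Q}+r^{-1}(D(u-\ell))_{p,Q}\le N(\cU u)_{m,Q}.
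$$
\end{lemma}

\begin{proof}
After a translation and a parabolic dilation, which changes $\lambda$ to $\lambda r^2$, we have $Q=Q_1$. Let $\Pi$ be the orthogonal projection of $L_2(B_1)$ onto the affine functions. It is bounded from $L_1(B_1)$ to $C^1(\bar B_1)$. Hence $\ell=\int_{-1}^0\Pi u(t,\cdot)\,dt$ satisfies, for $-1<t<0$,
$$
\sup_{B_1}|\ell|\le N\|u\|_{L_1(Q_1)},\qquad
\|\Pi u(t,\cdot)-\ell\|_{C^1(\bar B_1)}\le N\|u_t\|_{L_1(Q_1)}.
$$
Since $\Pi$ fixes affine functions, two applications of Poincar\'e's inequality give
$$
\|u(t,\cdot)-\Pi u(t,\cdot)\|_{W^2_m(B_1)}\le N\|D^2u(t,\cdot)\|_{L_m(B_1)}.
$$
Thus $\|u-\ell\|_{W^{1,2}_m(Q_1)}\le N(\cU u)_{m,Q_1}$, and (C) finishes the proof.
\end{proof}

Next comes the estimate for coefficients depending on one variable. It is part of \cite[Theorem 3.2]{Dong}, and we prove it independently.

\begin{theorem}\label{model}
Let $a\in\cA$ and $P_0u=-u_t+a^{ij}(x^1)D_{ij}u$. Then
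$$
\|\cU u\|_q\le N\|P_0u-\lambda u\|_q
$$
for all $\lambda>0$, $q\in[m,p]$ and $u\in W^{1,2}_q$.
\end{theorem}

We work with a class of operators that is closed under taking adjoints:
\begin{equation}\label{L}
\cL w=\rho(\pm w_t+\lambda w)-D_i(A^{ij}D_jw).
\end{equation}
Here $\rho$ and $A^{ij}$ are measurable functions of $x^1$ alone, $A$ need not be symmetric, and
$$
\delta\le\rho\le\delta^{-1},\qquad A^{ij}\xi^i\xi^j\ge\delta^2|\xi|^2,\qquad |A^{ij}|\le2\delta^{-2}.
$$
Let $\cH=\{w:w,w_t,Dw\in L_2\}$. For $w\in\cH$ and $f\in L_2$, the equation $\cL w=f$ is understood weakly, with test functions in $\cH$.

Suppose that $\cL w=f$, and let $\beta$ be a nondecreasing, piecewise linear Lipschitz function with $\beta(0)=0$. Testing with $\beta(w)$ gives the energy inequality
\begin{equation}\label{energy}
\lambda\int\rho\,w\beta(w)\le\int f\beta(w).
\end{equation}
Indeed, $\beta'(w)A^{ij}D_jwD_iw\ge0$, while $\rho w_t\beta(w)$ is the time derivative of an integrable function and has integral zero.

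In the rest of this section, $\cD$ stands for any one of the operators
$$
w\mapsto\lambda w,\qquad w\mapsto w_t,\qquad w\mapsto D_{ij}w\quad(i,j\ge2).
$$

\begin{lemma}\label{L2}
For each $f\in L_2$ there is a unique $w=Gf\in\cH$ with $\cL w=f$. Moreover, $\int fGf\ge0$ and $\|\cD Gf\|_2\le N\|f\|_2$.
\end{lemma}

\begin{proof}
Uniqueness and the first inequality follow from \eqref{energy} with $\beta(w)=w$. Let $\tilde f(\tau,x^1,\xi)$ be the Fourier transform of $f$ in $(t,x')$. Fix $(\tau,\xi)\in\bR\times\bR^{d-1}$. For complex valued $v,z\in W^1_2(\bR)$, put $\nabla v=(v',\mathrm{i}\xi v)$ and
$$
\cE(v,z)=\int_\bR\big(\rho(\lambda\pm\mathrm{i}\tau)v\bar z+A^{jk}\nabla_kv\,\overline{\nabla_jz}\big)\,dx^1.
$$
Write $\|\cdot\|$ for the norm in $L_2(\bR)$. Since $A$ is real,
\begin{gather*}
\delta\lambda\|v\|^2+\delta^2\|\nabla v\|^2\le\operatorname{Re}\cE(v,v),\\
\delta|\tau|\|v\|^2\le|\operatorname{Im}\cE(v,v)|+N\|\nabla v\|^2.
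\end{gather*}
By the Lax--Milgram lemma there is a unique $v$ with $\cE(v,z)=\int\tilde f\bar z\,dx^1$ for all $z$. It is measurable in $(\tau,\xi)$, because $\cE$ depends continuously on these parameters. With $\mu=\lambda+|\tau|+|\xi|^2$, the two inequalities give
$$
\mu\|v\|^2+\|v'\|^2\le N|\cE(v,v)|\le N\|\tilde f\|\|v\|.
$$
Therefore $\mu\|v\|+\sqrt\mu\|v'\|\le N\|\tilde f\|$. By Plancherel's theorem, the inverse transform of $v$ is a solution with the stated bounds, and so is its real part.
\end{proof}

The following obstacle decomposition takes the place of the Calder\'on--Zygmund decomposition; compare \cite{BS,OSS,Ou,BHV}.

\begin{lemma}\label{obstacle}
For $f\in L_1\cap L_2$ and $s>0$, there is $g\in L_2$ such that $w=G(f-g)$ satisfies
$$
\|g\|_2^2\le s\|f\|_1,\qquad |\{w\ne0\}|\le s^{-1}\|f\|_1.
$$
\end{lemma}

\begin{proof}
We may assume that $M=\|f\|_1>0$. The set
$$
\cK=\{h\in L_2:\ |h|\le s,\ \|h\|_1\le M\}
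$$
is convex and closed in $L_2$, and its elements satisfy $\|h\|_2^2\le sM$. By (D) and Lemma \ref{L2}, there is $g\in\cK$ such that, with $w=G(f-g)$,
\begin{equation}\label{vi}
\int wh\le\int wg\qquad\text{for all }h\in\cK.
\end{equation}

Suppose that $|\{w\ne0\}|>M/s$. Then $k=\inf\{l>0:|\{|w|>l\}|\le M/s\}$ is positive and finite, and there is a set $E$ with
$$
\{|w|>k\}\subset E\subset\{|w|\ge k\},\qquad |E|=M/s.
$$
Let $\beta(w)=\max(-k,\min(w,k))$, so that $|w-\beta(w)|=(|w|-k)_+$. Taking $h=s1_E\operatorname{sign}w$ in \eqref{vi}, we obtain
$$
kM+s\int(|w|-k)_+=\int wh\le\int wg\le\int g\beta(w)+s\int(|w|-k)_+.
$$
All these integrals are finite, so $\int g\beta(w)\ge kM\ge\int f\beta(w)$. Since $\cL w=f-g$, inequality \eqref{energy} now gives $\int\rho\,w\beta(w)\le0$. Hence $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
\emph{Step 1: exponents up to $2$.} Let $\cL$ be any operator \eqref{L}, and let $f,s,g,w$ be as in Lemma \ref{obstacle}. A locally integrable weak partial derivative of a function vanishes almost everywhere on the zero set of that function. Using this fact, twice if $\cD=D_{ij}$, we see that $\cD w=0$ almost everywhere on $\{w=0\}$. Since $\cD Gf=\cD w+\cD Gg$, it follows that
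$$
|\{|\cD Gf|>s\}|\le|\{w\ne0\}|+s^{-2}\|\cD Gg\|_2^2\le Ns^{-1}\|f\|_1.
$$
Let $q_0=\min\{m,p/(p-1),3/2\}$. The Marcinkiewicz theorem bounds $\cD G$ in $L_{q_0}$. The Riesz--Thorin theorem then gives, with one constant for all $q\in[q_0,2]$,
\begin{equation}\label{below}
\|\cD Gf\|_q\le N\|f\|_q,\qquad f\in L_1\cap L_2.
\end{equation}

\emph{Step 2: duality.} By density we may take $u\in C_0^\infty$. In \eqref{L} choose the plus sign and, for $i,j\ge2$,
$$
\rho=1/a^{11},\quad A^{11}=1,\quad A^{1j}=0,\quad A^{i1}=2\rho a^{i1},\quad A^{ij}=\rho a^{ij}.
$$
The symmetric part of $A$ is $\rho a$, so this choice is admissible. The first row of $A$ is constant and the others depend only on $x^1$. Therefore
$$
f:=\cL u=\rho(\lambda u-P_0u),\qquad \cL\cD u=\cD f.
$$
We claim that
\begin{equation}\label{tangential}
\|\cD u\|_q\le N\|f\|_q,\qquad q\in[m,p].
\end{equation}
For $q\le2$ this is \eqref{below}. Let $q>2$, so that $q'=q/(q-1)\in[q_0,2]$. The adjoint $\cL^*$ is the operator \eqref{L} with the minus sign and the transposed matrix. Given $h\in C_0^\infty$, let $v\in\cH$ solve $\cL^*v=h$. Integrating by parts, and using \eqref{below} for $\cL^*$, we get
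$$
\Big|\int h\,\cD u\Big|=\Big|\int v\,\cD f\Big|=\Big|\int f\,\cD v\Big|\le N\|f\|_q\|h\|_{q'}.
$$
This proves \eqref{tangential}.

\emph{Step 3: derivatives involving $x^1$.} The equation and \eqref{tangential} give
$$
\|D_{11}u\|_q\le N\|f\|_q+N\sum_{j\ge2}\|D_{1j}u\|_q.
$$
For $j\ge2$ and $\varepsilon>0$, apply (B) to $u(t,\varepsilon x^1,x')$ in the variables $(x^1,x^j)$, and integrate in the remaining ones. This yields
$$
\|D_{1j}u\|_q\le N\varepsilon\|D_{11}u\|_q+N\varepsilon^{-1}\|D_{jj}u\|_q.
$$
For small $\varepsilon=\varepsilon(d,\delta,p)$, the last two inequalities and \eqref{tangential} imply $\|\cU u\|_q\le N\|f\|_q$, as required.
\end{proof}

The last lemma of this section is the integrated form of Stein's inequality \cite{St69}. Its point is the factor $(p-q)^{1/p}$.

\begin{lemma}\label{reverse}
If $1\le q<p$ and $U\in L_p$, then
$$
\|U\|_p\le N(p-q)^{1/p}\|\bM_qU\|_p,
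$$
where $N$ depends only on $d$.
\end{lemma}

\begin{proof}
Consider the parabolic dyadic cubes, of side $4^{-n}$ in $t$ and $2^{-n}$ in each $x^i$, $n\in\mathbb Z$. Let $g=|U|^q$, and let $g^*(t,x)$ be the supremum of the averages of $g$ over the cubes containing $(t,x)$. Then $g\le g^*\le N(d)(\bM_qU)^q$ almost everywhere.

For $s>0$, the set $\{g^*>s\}$ is the disjoint union of the maximal cubes on which the average of $g$ exceeds $s$. Maximal cubes exist because $g\in L_{p/q}$. Comparison with the parent cube shows that each such average is at most $2^{d+2}s$. Hence
$$
\int_{\{g>s\}}g\le2^{d+2}s\,|\{g^*>s\}|.
$$
Multiplying by $s^{p/q-2}$ and integrating over $s>0$, we find
$$
\frac q{p-q}\int g^{p/q}\le2^{d+2}\,\frac qp\int(g^*)^{p/q},
$$
which gives the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We first carry Theorem \ref{model} through a diffeomorphism. The resulting operator $\hat P$ is the one used in \cite{Kr09,Dong}.

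\begin{lemma}\label{curved}
There is $\lambda_1=\lambda_1(d,\delta,p)>0$ with the following property. For any $\bar a\in\cA$, $\psi\in\Psi$ and $x_0\in\bR^d$, there is a measurable symmetric matrix $\hat a(x)$ such that
\begin{equation}\label{close}
|\hat a|\le N,\qquad |\hat a(x)-\bar a(\psi^1(x))|\le N|x-x_0|,
\end{equation}
and $\hat Pu=-u_t+\hat a^{ij}D_{ij}u$ satisfies
\begin{equation}\label{hat}
\|\cU u\|_q\le N\|\hat Pu-\lambda u\|_q
\end{equation}
for all $\lambda\ge\lambda_1$, $q\in[m,p]$ and $u\in C_0^\infty$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix of $\psi$, and put
$$
a_0(s)=J(x_0)\bar a(s)J(x_0)^{\top},\qquad
\hat a(x)=J(x)^{-1}a_0(\psi^1(x))\big(J(x)^{-1}\big)^{\top}.
$$
Both $J$ and $J^{-1}$ are bounded and Lipschitz. This gives \eqref{close}, and shows that $a_0$ is elliptic with a constant depending only on $d$ and $\delta$.

Write $u(t,x)=v(t,y)$ with $y=\psi(x)$, and let $P_0$ be the operator with coefficients $a_0(y^1)$. Then $v\in W^{1,2}_q$, and at corresponding points the chain rule gives
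$$
|\hat Pu-P_0v|\le N|Du|,\qquad \cU u\le N\cU v+N|Du|.
$$
By Theorem \ref{model} and \eqref{interp},
$$
\|\cU u\|_q\le N\|\hat Pu-\lambda u\|_q+N\lambda^{-1/2}\|\cU u\|_q.
$$
The last term is absorbed when $\lambda$ is large.
\end{proof}

One cutoff turns \eqref{hat} into a reverse H\"older inequality.

\begin{lemma}\label{local}
Let $\hat P$ be as in Lemma \ref{curved}, $\lambda\ge\lambda_1$, $q\in[m,p]$ and $u\in C_0^\infty$. Then for every cylinder $Q$,
$$
(\cU u)_{q,Q}\le N(\hat Pu-\lambda u)_{q,2Q}+N(\cU u)_{m,2Q}.
$$
\end{lemma}

\begin{proof}
Let $r$ be the radius of $Q$. Choose $\eta\in C_0^\infty(2Q)$ with $0\le\eta\le1$, $\eta=1$ on $Q$, and $r|D\eta|+r^2|D^2\eta|+r^2|\eta_t|\le N$. Take $\ell$ from Lemma \ref{poincare} for the cylinder $2Q$, and set $v=\eta(u-\ell)$. On $Q$ we have $\cU u\le\cU v+\lambda|\ell|$. Since $\hat P\ell=0$, on $2Q$ we have
$$
|\hat Pv-\lambda v|\le|\hat Pu-\lambda u|+\lambda|\ell|+Nr^{-2}|u-\ell|+Nr^{-1}|D(u-\ell)|.
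$$
Now apply \eqref{hat} to $v$ and divide by $|Q|^{1/q}$. Lemma \ref{poincare} bounds all the terms containing $\ell$, because $(\,\cdot\,)_{q,2Q}\le(\,\cdot\,)_{p,2Q}$.
\end{proof}

\begin{theorem}\label{small}
There is $\gamma=\gamma(d,\delta,p)\in(0,1)$ with the following property. Let Assumption \ref{ass} $(\gamma)$ hold, $b=0$, $c=0$ and $\lambda\ge\lambda_1$. If $u\in C_0^\infty$ is supported in a cylinder $Q^*$ of radius $R=\gamma R_0$, then
$$
\|\cU u\|_p\le N\|Pu-\lambda u\|_p.
$$
\end{theorem}

\begin{proof}
Put $U=\cU u$ and $f=Pu-\lambda u$. We will choose $q\in(m,p)$ and $\gamma$ at the end. Set $\sigma=(p+q)/2$ and $\theta=1/q-1/\sigma\in(0,1)$.

Given a cylinder $Q$, let $Q'$ be whichever of $2Q$ and $Q^*$ has the smaller radius (either one in case of a tie). Take $\bar a$ and $\psi$ from Assumption \ref{ass} for $Q'$. Take $\hat a$ from Lemma \ref{curved}, with $x_0$ the spatial center of $Q'$. The function $e=|a-\hat a|1_{Q^*}$ satisfies $e\le N$ and
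$$
\int_{2Q}e\le\int_{Q'}|a-\hat a|\le(\gamma+NR)|Q'|\le N\gamma|2Q|.
$$
We have $|\hat Pu-\lambda u|\le|f|+eU$, and by H\"older's inequality
$$
(eU)_{q,2Q}\le(e)_{1/\theta,2Q}\,(U)_{\sigma,2Q}\le N\gamma^\theta(U)_{\sigma,2Q}.
$$
Insert this in Lemma \ref{local}, and take the supremum over all $Q$ containing a given point. The result is
$$
\bM_qU\le N\bM_mU+N\bM_qf+N\gamma^\theta\bM_\sigma U.
$$
Since $m,q,\sigma<p$, Lemma \ref{reverse} and (A) yield
$$
\|U\|_p\le N_1(p-q)^{1/p}\|U\|_p+N_2\|f\|_p+N_2\gamma^\theta\|U\|_p.
$$
Here $N_2$ depends on $d,\delta,p,q$. But $N_1$ depends only on $d,\delta,p$, because $m$ is fixed. Choose $q$ so close to $p$ that $N_1(p-q)^{1/p}\le1/4$, and then $\gamma$ so small that $N_2\gamma^\theta\le1/4$. As $\|U\|_p<\infty$, we conclude that $\|U\|_p\le2N_2\|f\|_p$.
\end{proof}

What remains is standard, and we include it for completeness.

\begin{proof}[Proof of Theorem \ref{main}]
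Take $\gamma$ and $R$ from Theorem \ref{small}.

\emph{The estimate for $T=\infty$.} By density, let $u\in C_0^\infty$. Fix $\zeta\in C_0^\infty(Q_R)$ with $\|\zeta\|_p=1$. For $z\in\bR^{d+1}$, apply Theorem \ref{small} to the function $\zeta(\cdot-z)u$ and the operator $-\partial_t+a^{ij}D_{ij}$. Raise the result to the power $p$ and integrate in $z$. By the product rule,
$$
\|\cU u\|_p\le N\|Pu-\lambda u\|_p+N_3(\|u\|_p+\|Du\|_p),
$$
where $N_3=N_3(d,\delta,p,K,R_0)$. By \eqref{interp}, the last term is at most $\frac12\|\cU u\|_p$ for $\lambda\ge\lambda_0$, if $\lambda_0\ge\lambda_1$ is large enough. Using \eqref{interp} once more, we obtain i).

\emph{Solvability for $T=\infty$.} For $\kappa\in[0,1]$, the operator $\kappa P+(1-\kappa)(-\partial_t+\Delta)$ satisfies our hypotheses with the same constants: keep $\psi$ and replace $\bar a$ by $\kappa\bar a+(1-\kappa)I$. So i), (B) and the method of continuity show that $P-\lambda:W^{1,2}_p\to L_p$ is invertible.

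For any finite $T$, the same argument applies to the closed subspaces of $W^{1,2}_p$ and $L_p$ consisting of functions that vanish for $t<T$, by the support property in (B). Together with uniqueness in $W^{1,2}_p$, this shows that
\begin{equation}\label{causal}
v\in W^{1,2}_p,\quad Pv-\lambda v=0\text{ in }\bR^{d+1}_T\quad\Longrightarrow\quad v=0\text{ in }\bR^{d+1}_T.
\end{equation}

\emph{The case $T<\infty$.} For existence, extend $f$ by zero, solve in $\bR^{d+1}$ and restrict. Next, let $u\in W^{1,2}_p(\bR^{d+1}_T)$, and extend it to an element of $W^{1,2}_p$ by even reflection across $t=T$. Let $w\in W^{1,2}_p$ solve
$$
Pw-\lambda w=1_{\{t<T\}}(Pu-\lambda u).
$$
By \eqref{causal}, $u=w$ in $\bR^{d+1}_T$. The estimate for $w$ in $\bR^{d+1}$ therefore gives i) for $u$, and i) implies uniqueness.
\end{proof}

\end{document}
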